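\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\proof}{\noindent {\it Proof.\/}\ }
\newcommand{\qed}{{\it Q.E.D.\/} \bigskip\par}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gnote}{\overset{\circ}{\g}}
\newcommand{\Ver}{\mathop{\mathrm{Ver}}}
\newcommand{\Van}{\mathrm{Van}}
\newcommand{\Res}{\mathop{\mathrm{Res}}}
\renewcommand{\t}{\pmb{t}}
\newcommand{\s}{\pmb{s}}
\numberwithin{equation}{section}
\begin{document}
\title{Polynomial $\tau$-functions with a prescribed support\\
and Mn\"ev universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

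\begin{abstract}
The polynomial $\tau$-functions in the homogeneous realization of the basic
representation of a simply-laced affine Lie algebra are sorted by their weight
polytopes. For type $A_1^{(1)}$, which gives the NLS-Toda hierarchy, every polygon with
vertices among the extremal weights occurs. Its $\tau$-functions form an
equidimensional family of shifted rectangular Schur functions.
For every other simply-laced type, beginning with $A_2^{(1)}$, the families are
shown to be universal: any affine variety defined over $\Q$ is, up to free
parameters, the family attached to one polytope. Thus these families have arbitrary
singularities, and it is NP-hard to decide whether a polytope occurs.
\end{abstract}
\bigskip

Key words: NLS-Toda hierarchy, weight polytopes, Hankel determinants,
continued fractions, Mn\"ev universality.

MSC 2020: 17B67, 37K10, 14M15, 41A21.

\section{Introduction}

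This paper is about the polytope spanned by the weights of a polynomial
$\tau$-function. Let $\g$ be the affine Lie algebra attached to a simply-laced
root lattice $Q$ of rank $\ell$. A $\tau$-function is a point
$\tau=\sum_{\mu\in Q}\tau_\mu(\t)e^\mu$ of the group orbit of the highest weight
vector in the basic representation. The vertices of its polytope correspond to the
$\mu$ with $\tau_\mu(0)\neq0$. For a finite set $M\subset Q$ we write
$\O_M$ for the variety of $\tau$-functions whose vertices are given by $M$.

For $\ell=1$, the case of the NLS-Toda hierarchy, Ikeda and Yamada \cite{IY}
classified the homogeneous $\tau$-functions. Their result has two parts:
\begin{itemize}
\item the polytope of a homogeneous $\tau$-function is a point or the segment given
by $M=\{-m\alpha,m\alpha\}$;
\item the $\tau$-functions on this segment form a two-parameter family
written in rectangular Schur functions.
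\end{itemize}
They asked for a description of the $\tau$-functions supported on other polyhedra.
We take up this question for all $\ell$.

For $\ell=1$ it has a uniform answer (Theorem \ref{thm:one}). Every non-empty $M$
occurs, the $\tau$-functions are explicit, and all components of $\O_M$ have
dimension $|M|$.

The main result (Theorem \ref{thm:univ}) says that $\ell=1$ is the only rank with
an answer of this kind. Fix any $Q$ with $\ell\ge2$. For each affine variety $X$
defined over $\Q$ we construct a set $M$ such that $\O_M$ is isomorphic to an open
subset of $X\times\C^n$ which projects onto $X$. So a description of the
$\tau$-functions on all polytopes would include a description of all such varieties.
This happens already for $A_2^{(1)}$, the hierarchy of the three-wave system.

The proof works with the block Hankel determinants of two series $f$ and $g$.
The equations of $X$ are stored as incidences between some points $\xi_j$ and the
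zeros of the continued fraction denominators of $f$. The continued fraction of $g$
selects the points $\xi_j$ one at a time, and the vanishing of the determinants then
displays these incidences.

Some comments on earlier work are in order. Kac and van de Leur \cite{KvL} found
determinant formulas for all polynomial $\tau$-functions of the type $A$
hierarchies, including NLS-Toda, without sorting them by polytope. The
parameter spaces in Theorem \ref{thm:one} are the Bruhat strata of unipotent
Toeplitz matrices. Peterson related these to the quantum cohomology of partial flag
varieties, and the finite map used below appears in Rietsch's account \cite{Ri}; see
\cite{CK} for the link with the nilpotent Toda lattice. Theorem \ref{thm:one} is
therefore a combination of known results, and we include a short direct proof.
The block Hankel formula for $\tau$-functions of $\widehat{\mathrm{GL}}_3$ is
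found in Addabbo and Bergvelt \cite{AB}.

Strata defined by weight polytopes were studied for Grassmannians in \cite{GGMS}, and
Mn\"ev's theorem \cite{Mn}, \cite{LV} shows that they are universal when the
rank of the group may grow with $X$. Billey and Vakil \cite{BV} proved a similar
statement for the relative positions of four flags, again in a space of growing
dimension. The new point of Theorem \ref{thm:univ} is that a single algebra,
of the smallest possible rank, serves for all $X$.

\section{The basic representation and the support of a $\tau$-function}

We begin by fixing notation for the Frenkel-Kac construction
(\cite{FK}, \cite{Kac}). Let $\gnote$ be a simple Lie algebra of type $A_\ell$,
$D_\ell$ or $E_\ell$, with root lattice $Q$ and root vectors $E_\beta$. The form is
normalized by $(\beta|\beta)=2$ for roots, and we identify the Cartan subalgebra with
its dual. In the affine algebra $\g$ we write $X_n$ for $X\otimes t^n$.

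The basic representation is realized on $V=\C[\,\t\,]\otimes\C[Q]$. Here
$\C[\,\t\,]$ is the polynomial ring generated by the $h_{-j}$, with $h$ in the Cartan
subalgebra of $\gnote$ and $j\ge1$. The highest weight vector is $v_0=1\otimes e^0$.
We put $\deg h_{-j}=j$ and $\deg e^\mu=(\mu|\mu)/2$, so that $X_{-n}$ raises the
degree by $n$. The vertex operators $E_\beta(z)=\sum_nE_{\beta,n}z^{-n-1}$ satisfy
\begin{equation}\label{eq:vertex}
E_{\beta_1}(z_1)\cdots E_{\beta_n}(z_n)v_0
=\pm\prod_{i<j}(z_i-z_j)^{(\beta_i|\beta_j)}\,
e^{\sum_i\eta_{\beta_i}(z_i)}\,e^{\beta_1+\cdots+\beta_n},
\end{equation}
where $\eta_\beta(z)=\sum_{j\ge1}\beta_{-j}z^j/j$. For $\ell=1$ we use the conventions
of \cite{IY}. Then $\eta_\alpha(z)=\eta(\t,z)=\sum_jt_jz^j$, and the sign is $+$
when all $\beta_i$ equal the positive root $\alpha$.

Let $G$ be the group generated by the operators $\exp(sE_{\beta,n})$, $s\in\C$.
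The elements of $\O=Gv_0$ are the {\it $\tau$-functions}. The orbit $\O$ is stable
under $\C^*$ and contains every $e^\mu$. The vector $e^\mu$ spans the weight space of
\[
\lambda_\mu=\Lambda_0+\mu-\tfrac12(\mu|\mu)\delta ,
\]
and these {\it extremal weights\/} form the Weyl group orbit of $\Lambda_0$.
Let $\Pi(\tau)$ be the convex hull of the weights occurring in $\tau$. We use
the following two results of Peterson and Kac; the second is the Birkhoff
decomposition.

\begin{lem}[\cite{PK}]\label{lem:PK}
Let $\tau\in\O$.

{\rm(1)} All vertices of $\Pi(\tau)$ are extremal weights.

{\rm(2)} We have $\tau=c\,ue^\mu$, where $c\in\C^*$, $\mu\in Q$, and $u$ is a product of
operators $\exp(sE_{\beta,n})$ with $n<0$, or with $n=0$ and $\beta$ negative.
\end{lem}

The function $(\mu|\mu)$ is strictly convex, so every extremal weight occurring in
$\tau$ is a vertex of $\Pi(\tau)$. Hence prescribing $\Pi(\tau)$ is the same as
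prescribing the following set.

\begin{defn}
For $\tau=\sum_\mu\tau_\mu(\t)e^\mu\in\O$ put $\Ver\tau=\{\mu\mid\tau_\mu(0)\ne0\}$.
For a finite set $M\subset Q$ put $\O_M=\{\tau\in\O\mid\Ver\tau=M\}$.
\end{defn}

The set $\O_M$ lies in a finite-dimensional subspace of $V$. Throughout,
varieties are reduced, and they may be reducible or empty.

\section{Block Hankel determinants}

For $h\in\C((z^{-1}))$, let $\deg h$ be the highest exponent in $h$, and let $\{h\}$ be
the sum of the terms with negative exponent. Given
$f=\sum_{j\ge0}f_jz^{-j-1}$ and $g=\sum_{j\ge0}g_jz^{-j-1}$, consider the
$n\times(a+b)$ matrix
\[
H(n;a,b)=\Bigl(\,(f_{i+j})_{0\le i<n,\,0\le j<a}\ \Big|\
(g_{i+j})_{0\le i<n,\,0\le j<b}\,\Bigr),
\]
and put $\Delta_{a,b}(f,g)=\det H(a+b;a,b)$, with $\Delta_{0,0}=1$.
As in Hermite-Pad\'e approximation, $(a,b)\in\Z_{\ge0}^2$ is called
{\it normal\/} if $\Delta_{a,b}\neq0$. We denote the set of normal indices by
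$\N(f,g)$, and put $\N(f)=\{a\mid\Delta_{a,0}\ne0\}$.

The left kernel of $H(n;a,b)$ is
\begin{equation}\label{eq:left}
K(n;a,b)=\{P\in\C[z]\mid\deg P<n,\ \deg\{Pf\}<-a,\ \deg\{Pg\}<-b\}.
\end{equation}
Its right kernel consists of the pairs of polynomials $(P,P')$ with
\begin{equation}\label{eq:right}
\deg P<a,\qquad \deg P'<b,\qquad \deg\{Pf+P'g\}<-n .
\end{equation}
If $f_j$ is the last non-zero coefficient of $f$, then
\begin{equation}\label{eq:last}
\max\N(f)=j+1,
\end{equation}
and likewise for $g$. So for finite $M\subset\Z_{\ge0}^2$ the set
\[
\P_M=\{(f,g)\mid f,g\in z^{-1}\C[z^{-1}],\ \N(f,g)=M\}
\]
is a finite-dimensional variety.

If $\ell\ge2$, we fix roots $\alpha,\beta$ with $(\alpha|\beta)=1$ and identify $(a,b)$
with $a\alpha+b\beta\in Q$.

\begin{lem}\label{lem:hankel}
Let $M\subset\Z_{\ge0}^2$ be finite and contain $(0,0)$. The formula
\begin{equation}\label{eq:exp}
\tau=c\exp\Bigl(\sum_jf_jE_{\alpha,-j-1}+\sum_jg_jE_{\beta,-j-1}\Bigr)v_0
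\end{equation}
defines an isomorphism $\C^*\times\P_M\cong\O_M$, and
\begin{equation}\label{eq:det}
\tau_{a\alpha+b\beta}=\pm c\,\Delta_{a,b}\bigl(\{fe^{\eta_\alpha}\},\{ge^{\eta_\beta}\}\bigr).
\end{equation}
For $\ell=1$ the same holds with $\beta,g,b$ omitted and with the sign $+$.
\end{lem}
\proof
The operators in the exponent commute, so (\ref{eq:exp}) lies in $\O$.
Its component along $e^{a\alpha+b\beta}$ is
\[
\frac{c}{a!\,b!}\Res_{z,w}\ \prod_if(z_i)\prod_jg(w_j)\;
E_\alpha(z_1)\cdots E_\alpha(z_a)E_\beta(w_1)\cdots E_\beta(w_b)v_0 .
\]
The product of differences in (\ref{eq:vertex}) is here
$\pm\Van(z,w)\Van(z)\Van(w)$, where $\Van$ is the Vandermonde determinant.
Since $\Van(z,w)$ is alternating, we may replace $\Van(z)\Van(w)/(a!\,b!)$ by
$\prod z_i^{i-1}\prod w_j^{j-1}$. Taking residues column by column gives
(\ref{eq:det}). In particular $\Ver\tau=\N(f,g)$.

Conversely, let $\tau\in\O_M$. Since $v_0$ occurs in $\tau$, Lemma \ref{lem:PK}(2) holds
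with $\mu=0$. The factors of $u$ with $n=0$ fix $v_0$ and normalize
$\gnote\otimes t^{-1}\C[t^{-1}]$. By the Campbell-Hausdorff formula we get
$\tau=c\exp(X)v_0$ in the completion of $V$, with
$X\in\gnote\otimes t^{-1}\C[[t^{-1}]]$. Let $X'$ be the part of $X$ along $E_\alpha$
and $E_\beta$. Suppose $X\ne X'$, and let $X''$ be the term of $X-X'$ that raises the
degree least. Then
\[
\sigma=c^{-1}\exp(-X')\tau=v_0+X''v_0+(\text{terms of higher degree}).
\]
By Lemma \ref{lem:PK}(1), $\tau_\mu$ vanishes for $\mu$ outside the real cone spanned by
$\alpha$ and $\beta$. The only point of $\Pi(\tau)$ over the apex of this cone is
$\lambda_0$, so $\tau_0$ is constant. The vector $\sigma$ inherits both properties.
Now $X''\mapsto X''v_0$ is injective and respects the $Q$-grading, and the only roots in
the cone are $\alpha$ and $\beta$. Hence $X''=0$, a contradiction.

So $\tau$ has the form (\ref{eq:exp}) with formal series $f,g$. Its component along
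$e^\alpha$ is $c\sum_jf_jE_{\alpha,-j-1}v_0$, whose terms have different degrees.
Thus almost all $f_j$ vanish, and each $cf_j$ is a linear function of $\tau$. The same
holds for $g$, and $c=\tau_0(0)$. This gives a regular inverse.
\qed

\section{The $\tau$-functions of the NLS-Toda hierarchy}

In this section $\ell=1$, and we identify $m\alpha$ with $m$. Put
$e^{\eta(\t,z)}=\sum_jp_j(\t)z^j$, with $p_j=0$ for $j<0$. The Schur function of the
rectangle with $a$ rows of length $b$ is
$S_{\square(a,b)}=\det(p_{b-i+j})_{1\le i,j\le a}$. By Lemma \ref{lem:PK} we have
$\O_{\{m\}}=\C^*e^{m\alpha}$, so we consider sets with at least two elements.

\begin{thm}\label{thm:one}
Let $M=\{m_0<\cdots<m_r\}$ with $r\ge1$, and put $n=m_r-m_0$.

{\rm(1)} The elements of $\O_M$ are the vectors
\[
\tau=c\sum_{a=0}^n(-1)^{\frac{a(a-1)}2}\gamma^a\,
S_{\square(a,n-a)}(\t+\s)\,e^{(m_0+a)\alpha},
\]
where $c,\gamma\in\C^*$, and $\s=(s_1,\ldots,s_{n-1},0,\ldots)$ is such that
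$S_{\square(a,n-a)}(\s)\ne0$ exactly when $m_0+a\in M$. The parameters are determined by
$\tau$.

{\rm(2)} The map $\tau\mapsto(\tau_m(0))_{m\in M}$ from $\O_M$ to $(\C^*)^{r+1}$ is finite
and surjective. Every irreducible component of $\O_M$ has dimension $r+1$.
\end{thm}
\proof
Multiplication by $e^{\alpha}$ conjugates $E_{\pm\alpha,j}$ to $E_{\pm\alpha,j\mp2}$ and
sends $v_0$ into $\O$. So it preserves $\O$, and we may assume $m_0=0$. Apply
Lemma \ref{lem:hankel}. By (\ref{eq:last}) the last non-zero coefficient of $f$ is
$f_{n-1}$, so $f=\gamma\{z^{-n}e^{\eta(\s,z)}\}$ for unique $\gamma\ne0$ and $\s$.
The $j$th coefficient of $\{fe^{\eta_\alpha}\}$ is $\gamma p_{n-1-j}(\t+\s)$.
Reversing the columns in (\ref{eq:det}) proves (1).

The map $\s\mapsto(S_{\square(a,n-a)}(\s))_{0<a<n}$ from $\C^{n-1}$ to itself is weighted
homogeneous with positive weights. If $\s$ is sent to $0$, then the Hankel determinants of
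sizes $1,\ldots,n-1$ vanish. This gives in turn $f_0=\cdots=f_{n-2}=0$, that is,
$\s=0$. The map is therefore finite and surjective. Since $\tau_0(0)=c$ and
$\tau_n(0)=\pm c\gamma^n$, so is the map in (2), and $\dim\O_M\le r+1$. Finally, $\O_M$ is
cut out by $n-r$ equations in an open subset of $\C^{n+1}$. So no component has dimension
below $r+1$.
\qed

For $M=\{-m,m\}$ the proof gives $\s=0$, and we recover the family of \cite{IY}.

\section{Continued fractions and normal indices}

We recall the continued fraction of a series $f\in z^{-1}\C[[z^{-1}]]$
(see \cite{Sch}):
\[
f=\cfrac1{B_0+\cfrac1{B_1+\cdots}}\,,\qquad B_n\in\C[z],\quad\deg B_n\ge1 .
\]
Its convergents $C_n/D_n$ have denominators
\[
D_{-1}=0,\qquad D_0=1,\qquad D_{n+1}=B_nD_n+D_{n-1},
\]
of degrees $d_n=\deg D_n$. The expansion stops, say at $f=C_N/D_N$, exactly when $f$ is
rational. In that case we call $d_N$ the {\it order\/} of $f$ and put $d_{N+1}=\infty$.
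One has
\begin{equation}\label{eq:approx}
\deg(D_nf-C_n)=-d_{n+1},\qquad C_nD_{n-1}-C_{n-1}D_n=\pm1 .
\end{equation}
When the degrees $d_n$ are fixed, the $B_n$ depend regularly on $f$, because Euclid's
algorithm divides only by non-zero leading coefficients.

Every polynomial has a unique Ostrowski expansion $P=\sum_nP_nD_n$ with
$\deg P_n<d_{n+1}-d_n$. The non-zero terms $P_nD_n$ have distinct degrees. By
(\ref{eq:approx}) the same is true of the terms in $\{Pf\}=\sum_nP_n\{D_nf\}$.
Hence, for $d_n\le a<d_{n+1}$,
\begin{equation}\label{eq:ostr}
\deg\{Pf\}<-a\iff P_0=\cdots=P_{n-1}=0\ \text{ and }\ \deg P_n<d_{n+1}-a .
\end{equation}
With (\ref{eq:left}) this gives the classical fact
\begin{equation}\label{eq:kron}
\N(f)=\{d_0,d_1,d_2,\ldots\}.
\end{equation}
If $f$ and $g$ are rational of orders $p$ and $q$, then (\ref{eq:right}) shows that
$\N(f,g)\subset[0,p]\times[0,q]$.

\begin{lem}\label{lem:pole}
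Let $f=C_N/D_N$, $D_N(\xi)=0$ and $c\ne0$. Then
\[
\N\Bigl(f,\frac c{z-\xi}\Bigr)=\{(d_n,0)\mid0\le n\le N\}\cup
\{(d_n,1),(d_{n+1}-1,1)\mid D_n(\xi)\ne0\}.
\]
\end{lem}
\proof
Only indices $(a,1)$ with $a\le d_N$ need to be examined. The index $(d_N,1)$ is not normal,
as $D_N$ lies in the kernel. Let $d_n\le a<d_{n+1}$ with $n<N$. By (\ref{eq:ostr}),
$K(a+1;a,1)$ consists of the $P=P_nD_n$ with $P(\xi)=0$ and
$\deg P_n<\min(a-d_n+1,\,d_{n+1}-a)$. This space is zero exactly when the minimum is $1$
and $D_n(\xi)\ne0$.
\qed

The next lemma places many sets of normal indices side by side.

\begin{lem}\label{lem:glue}
Let $f$ be rational of order $p$, and put $L=p+1$. Let $g$ have exactly $m$ partial quotients
$\widetilde B_0,\ldots,\widetilde B_{m-1}$, all of degree $L$, and denominators
$\widetilde D_i$. Put $\varphi_i=\{\widetilde D_if\}$ for $-1\le i\le m$. Then
\[
\N(f,g)=\bigcup_{i=0}^m\{(x+y,\,iL-x)\mid(x,y)\in\N(\varphi_{i-1},\varphi_i)\}.
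\]
Moreover $x+y\le p$ in each term, so $\N(f,g)$ determines every
$\N(\varphi_{i-1},\varphi_i)$.
\end{lem}
\proof
The denominator of $f$ is a common denominator of the $\varphi_i$. So $x+y\le p$ by
(\ref{eq:left}). Also $x=0$ when $i=0$, since $\varphi_{-1}=0$.

Let $a\le p$ and $b\le mL$, and write $b=iL-x$ with $0\le x<L$. We apply (\ref{eq:ostr})
to $g$ to find the polynomials $P$ with $\deg P<a+b$ and $\deg\{Pg\}<-b$.

If $a<x$, they are the $P'\widetilde D_{i-1}$ with $\deg P'<\min(x,L+a-x)$. This space has
dimension greater than $a$. The $a$ conditions coming from $f$ leave a non-zero kernel, so
$(a,b)$ is not normal.

If $a\ge x$, put $y=a-x$. The polynomials are then
$P=P'\widetilde D_{i-1}+P''\widetilde D_i$ with $\deg P'<x$ and $\deg P''<y$. The remaining
condition in (\ref{eq:left}) reads $\deg\{P'\varphi_{i-1}+P''\varphi_i\}<-(x+y)$.
By (\ref{eq:right}) it has only the zero solution exactly when
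$(x,y)\in\N(\varphi_{i-1},\varphi_i)$.
\qed

We also need to know that the normal indices determine all ranks. The proof is the usual
argument with leading monomials. We write $x^+=\max(x,0)$.

\begin{lem}\label{lem:rank}
For all $f,g$ and $n,a,b\ge0$,
\[
\dim K(n;a,b)=\min_{(a',b')\in\N(f,g)}\bigl[(n-a'-b')^++(a'-a)^++(b'-b)^+\bigr].
\]
\end{lem}
\proof
Raising $n$ by one, or lowering $a$ or $b$ by one, increases $\dim K$ by at most one. The
opposite moves do not increase it. This proves the inequality $\le$.

For the converse, let $\Gamma\subset\C((z^{-1}))^3$ be the $\C[z]$-module generated by
$(1,f,g)$, $e_2=(0,1,0)$ and $e_3=(0,0,1)$. For $\nu\in\Z^3$ put
$\Gamma_\nu=\{x\in\Gamma\mid\deg x_i<\nu_i\text{ for all }i\}$. If all $\nu_i\ge0$, this
space has dimension $\sum\nu_i$. Now fix $\nu=(n,-a,-b)$, so that
$\Gamma_\nu\cong K(n;a,b)$. Order the monomials $z^je_i$ by $j-\nu_i$, breaking ties by $i$.

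The set of leading monomials of non-zero elements of $\Gamma$ is stable under
multiplication by $z$. The number of its members with $j<\nu_i+l$ is
$\dim\Gamma_{\nu+(l,l,l)}$, which equals $\sum\nu_i+3l$ for large $l$. So this set is
$\{z^je_i\mid j\ge\kappa_i\}$ for some $\kappa\in\Z^3$ with $\sum\kappa_i=0$. It follows that
$\Gamma_\kappa=0$. Since $e_2,e_3\in\Gamma$, we have $\kappa_2,\kappa_3\le0$. Hence
$\kappa=(a'+b',-a',-b')$ with $(a',b')$ normal. Taking $l=0$ gives
$\dim\Gamma_\nu=\sum(\nu_i-\kappa_i)^+$, as required.
\qed

\section{Universality in higher rank}

\begin{defn}
A variety is a {\rm free extension} of $X$ if it is isomorphic to a Zariski open subset
of some $X\times\C^n$ whose projection to $X$ is surjective.
\end{defn}

A free extension of a free extension of $X$ is a free extension of $X$.
Here is the main theorem.

\begin{thm}\label{thm:univ}
Let $\g$ be of type $A_\ell^{(1)}$ $(\ell\ge2)$, $D_\ell^{(1)}$ or $E_\ell^{(1)}$. Let $X$ be
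the complex zero set of finitely many polynomials with integer coefficients. Then there is a
finite set $M\subset Q$ such that $\O_M$ is a free extension of $X$. The set $M$ can be
computed from the polynomials in polynomial time.
\end{thm}

We shall pass from $X$ to $\O_M$ through four free extensions. The first is a space of points
on a line. As in proofs of Mn\"ev's theorem (cf.\ \cite{LV}), extra parameters serve to keep
the points apart.

By a {\it level relation\/} among points $\xi_1,\ldots,\xi_k\in\C$ we mean an equation
\[
W_I(\xi_j)=W_I(\xi_{j'}),\qquad W_I(z)=\prod_{i\in I}(z-\xi_i),
\]
where $|I|$ is $2$ or $3$, and $j\ne j'$ lie outside $I$. For distinct points and
$I=\{i,i'\}$ it says
\begin{equation}\label{eq:par}
\xi_j+\xi_{j'}=\xi_i+\xi_{i'} .
\end{equation}

\begin{lem}\label{lem:Y}
There are $k\ge2$ and a list of level relations such that the variety $Y$ of $k$-tuples of
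distinct points satisfying them is a free extension of $X$.
\end{lem}
\proof
After introducing variables for intermediate results, we may assume that $X\subset\C^n$ is
given by equations $x_i=1$, $x_i+x_j=x_l$ and $x_ix_j=x_l$, with $i\ne j$ in the last kind.
Write $x_i=y_{i1}+y_{i2}+y_{i3}$, where $y_{i1},y_{i2}$ are new free variables. Consider the
following functions on $X\times\C^{2n}$: the constants $0$ and $1$, all the $y$'s, and
$\zeta=yy'$ and $\zeta+1$ for each unordered pair $y,y'$ with different first indices.
For fixed $x\in X$ these are distinct polynomials in the free variables, because the linear
parts of the $y$'s are pairwise non-proportional. So the open set on which their values are
distinct is a free extension of $X$.

Take one point $\xi_j$ for each function, and let $o$ and $o'$ be the points named $0$ and
$1$. The equations of $X$, and the relation between $\zeta$ and $\zeta+1$, become linear
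relations among the differences $\xi_j-o$. For each $\zeta$ impose also the level relation
$W(1)=W(\zeta)$ with $W=(z-y)(z-y')(z-\zeta-1)$, each name standing for its point.
All these relations are invariant under affine changes of $z$, so we may normalize
$o=0$, $o'=1$. Then
\[
W(1)-W(\zeta)=(\zeta-1)(\zeta-yy'),
\]
and the level relation says $\zeta=yy'$. Thus the configurations of distinct points
satisfying all our relations form a free extension of $X$.

It remains to replace each linear relation by relations (\ref{eq:par}). Write it as
$\delta_1+\cdots+\delta_h=0$, where each $\delta_l$ is a difference of two different points.
Add points $w_1,\ldots,w_h$ and $s_0,\ldots,s_{3h-1}$, and put $s_{3h}=s_0$. Require the
successive differences $s_l-s_{l-1}$ to be
\[
\delta_1,\ w_1-o,\ \ldots,\ \delta_h,\ w_h-o,\quad o-w_1,\ \ldots,\ o-w_h .
\]
These are $3h$ relations of the form (\ref{eq:par}), and they imply the linear relation.
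If the latter holds, then $s_0,w_1,\ldots,w_h$ are free and determine the other $s_l$.
Each $s_l$ has the form $s_0+\sum_{i\in J}w_i$ plus terms in the old points. The same set $J$
occurs twice only at the two ends of a step $\delta_l$, and $\delta_l\neq0$. So a generic
choice of the free points keeps all points distinct.
\qed

The second step turns level relations into incidences. For degrees $0=d_0<\cdots<d_N$ and sets
$J_1,\ldots,J_k\subset\{1,\ldots,N\}$, let $Z$ be the variety of
$(B_0,\ldots,B_{N-1};\xi_1,\ldots,\xi_k)$ such that
\[
\deg B_n=d_{n+1}-d_n,\qquad\qquad D_n(\xi_j)=0\iff n\in J_j .
\]

\begin{lem}\label{lem:Z}
These data can be chosen, with $d_1\ge2$ and $N\in J_j$ for all $j$, so that $Z$ is a free
extension of $Y$.
\end{lem}
\proof
Let there be $r$ level relations, and put $N=5r+2k+1$. To the $s$th relation $(I;j,j')$ we
assign $n=5s-4$ and an element $i_0\in I$. We require $\deg B_{n+1}=1$ and
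$\deg B_{n+2}=|I|-1$, and we prescribe the following zeros:
\begin{center}
\begin{tabular}{l|l}
point & denominators vanishing there\\ \hline
$\xi_{i_0}$ & $D_n,\ D_{n+2}$\\
$\xi_i$ with $i\in I\setminus\{i_0\}$ & $D_{n+1},\ D_{n+3}$\\
$\xi_j,\ \xi_{j'}$ & $D_n,\ D_{n+3}$
\end{tabular}
\end{center}
All other $B_m$, including $B_0$, have degree $k$ and are called {\it free}. We also put
$5r+2l-1$ and $N$ into $J_l$ for $1\le l\le k$, and prescribe no further zeros. No $J_l$
contains two consecutive integers. The zeros of the $D_{5r+2l-1}$ force the $\xi_l$ to be
distinct.

Fix $l$ and put $u_m=D_m(\xi_l)$. With $B=B_{n+1}$ and $B'=B_{n+2}$ evaluated at $\xi_l$, we have
\begin{equation}\label{eq:gadget}
\begin{split}
u_{n+2}&=Bu_{n+1}+u_n,\\
u_{n+3}&=B'u_{n+2}+u_{n+1}=(BB'+1)u_{n+1}+B'u_n .
\end{split}
\end{equation}
On $Z$, the table therefore implies that $B$ vanishes at $\xi_{i_0}$, that $B'$ vanishes at the
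other $\xi_i$ with $i\in I$, and that $BB'=-1$ at $\xi_j$ and $\xi_{j'}$. So the level
relation holds, and for some $\kappa\in\C^*$,
\begin{equation}\label{eq:BB}
B=\kappa(z-\xi_{i_0}),\qquad BB'=-W_I/W_I(\xi_j).
\end{equation}

Conversely, take a point of $Y$ and define these $B,B'$ by (\ref{eq:BB}). As coordinates of a
free $B_m$ we use its leading coefficient and its values $B_m(\xi_l)$. The conditions for
different $l$ then involve different coordinates. We fix $l$ and go through the indices $m$
in increasing order.

If $B_m$ is free and $m\in J_l$, then $u_{m+1}=u_{m-1}\ne0$ as required, and $B_m(\xi_l)$ is
arbitrary. If $B_m$ is free and $m\notin J_l$, we may use $u_{m+1}$ as a coordinate in place of
$B_m(\xi_l)$. It is either set to zero or required to be non-zero.

It remains to check $u_{n+2}$ and $u_{n+3}$. For $l\in I\cup\{j,j'\}$, (\ref{eq:gadget}) and
(\ref{eq:BB}) show that they vanish exactly as the table prescribes. For any other $l$, the value
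$u_{n+1}$ is a coordinate, and $B(\xi_l)$, $B'(\xi_l)$, $u_n$ are non-zero. By
(\ref{eq:gadget}), $u_{n+2}$ and $u_{n+3}$ are non-zero polynomials in $u_{n+1}$, so only finitely
many of its values are excluded. Hence $Z$ is an open subset of a product of $Y$ with an affine
space, and it meets every fibre.
\qed

In the third step the incidences become normal indices. Let $T\subset[0,p]\times[0,q]$ be a set of
lattice points containing $(0,0)$, $(p,0)$ and $(0,q)$, with $p,q\ge1$. We write $\R_T$ for the
variety of pairs of rational functions in $z^{-1}\C[[z^{-1}]]$ with $\N(f,g)=T$. Their orders
are $p$ and $q$, by (\ref{eq:kron}).

\begin{lem}\label{lem:R}
There is such a set $T$ for which $\R_T$ is a free extension of $Z$.
\end{lem}
\proof
Put $p=d_N$, $L=p+1$ and $q=2kL$. Let $T_0=\{(0,d_n)\mid0\le n\le N\}$. For $1\le j\le k$ let
\[
T_{2j-1}=\{(d_n,0)\mid0\le n\le N\}\cup\{(d_n,1),(d_{n+1}-1,1)\mid0\le n<N,\ n\notin J_j\},
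\]
and let $T_{2j}$ be obtained from $T_{2j-1}$ by exchanging the two coordinates. Define
\[
T=\bigcup_{i=0}^{2k}\{(x+y,\,iL-x)\mid(x,y)\in T_i\}.
\]
The points of $T$ on the axes are the $(d_n,0)$ and the $(0,iL)$, and $x+y\le p$ on each $T_i$.
By (\ref{eq:kron}) and Lemma \ref{lem:glue}, $(f,g)$ lies in $\R_T$ if and only if the
denominators of $f$ have degrees $d_0,\ldots,d_N$, the series $g$ has $2k$ partial quotients of
degree $L$, and
\begin{equation}\label{eq:pieces}
\N(\varphi_{i-1},\varphi_i)=T_i\qquad(0\le i\le2k).
\end{equation}
Here $\varphi_{-1}=0$, $\varphi_0=f$, and
\begin{equation}\label{eq:phi}
\varphi_{i+1}=\{\widetilde B_i\varphi_i\}+\varphi_{i-1}.
\end{equation}

Assume (\ref{eq:pieces}). The points of $T_{2j-1}$ on the second axis give
$\N(\varphi_{2j-1})=\{0,1\}$. Thus $\varphi_{2j-1}=c_j/(z-\xi_j)$ with $c_j\neq0$, and $\xi_j$ is
a root of $D_N$. Likewise $\N(\varphi_{2j})=\{d_0,\ldots,d_N\}$. Since $d_1\ge2$, no
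$\varphi_{2j}$ contains the term $z^{-1}$. But (\ref{eq:phi}) gives
\[
\varphi_{2j}-\varphi_{2j-2}=c_j\widetilde B_{2j-1}(\xi_j)/(z-\xi_j),
\]
so this difference is zero. We have shown that
\begin{equation}\label{eq:alt}
\varphi_{2j}=f,\qquad\varphi_{2j-1}=c_j/(z-\xi_j)\qquad(1\le j\le k).
\end{equation}
By Lemma \ref{lem:pole}, the partial quotients of $f$ and the points $\xi_j$ now form a point of $Z$.
Conversely, over a point of $Z$, (\ref{eq:alt}) with $c_j\ne0$ implies (\ref{eq:pieces}) by the
same lemma.

Fix a point of $Z$ and any $c_1,\ldots,c_k\in\C^*$, and let us solve (\ref{eq:phi}) and
(\ref{eq:alt}) for the $\widetilde B_i$. For $i=2j-1$ the condition is
$\widetilde B_i(\xi_j)=0$. So $\widetilde B_i$ is $z-\xi_j$ times an arbitrary polynomial of
degree $L-1$. For even $i$ the condition is $\{\widetilde B_if\}=F/D_N$, where the polynomial
$F=D_N(\varphi_{i+1}-\varphi_{i-1})$ is known. By (\ref{eq:approx}) this means
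$\widetilde B_i\equiv\pm D_{N-1}F$ modulo $D_N$. The quotient of $\widetilde B_i$ by $D_N$ is an
arbitrary polynomial of degree $1$. All these formulas are regular in both directions, so
$\R_T$ is the product of $Z$ with copies of $\C$ and $\C^*$.
\qed

The $\tau$-functions require polynomials in $z^{-1}$ rather than rational functions. In the last
step we keep the first coefficients of $f$ and $g$ and append generic ones.

\begin{lem}\label{lem:P}
For each $T$ as above there is a finite set $M\subset\Z_{\ge0}^2$, containing $(0,0)$, such that
$\P_M$ is a free extension of $\R_T$.
\end{lem}
\proof
Put $e=\max(p,q)$ and $U=3e$. For $n\le2U$ and $a,b\le U$ we define $\rho(n;a,b)$ by recursion.
If $n,a\ge1$ and $n+a-2\ge U$, put
\begin{equation}\label{eq:rec}
\rho(n;a,b)=1+\min\bigl(\rho(n-1;a,b),\,\rho(n;a-1,b)\bigr).
\end{equation}
Otherwise, if $n,b\ge1$ and $n+b-2\ge U$, use the same rule with $b$ lowered in place of $a$.
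In the remaining cases $H(n;a,b)$ involves only coefficients of index less than $U$, and we put
\begin{equation}\label{eq:base}
\rho(n;a,b)=n-\min_{(a',b')\in T}\bigl[(n-a'-b')^++(a'-a)^++(b'-b)^+\bigr].
\end{equation}
Let $M$ consist of the $(a,b)$ with $a,b\le U$ and $\rho(a+b;a,b)=a+b$, together with the $(a,b)$
with $\max(a,b)>U$ and $a+b\le3U$. This set has two properties, whether or not $\R_T$ is empty:
\begin{itemize}
\item[(i)] $M\cap[0,e]^2=T$;
\item[(ii)] $(a,0)\notin M$ for $p<a\le U-p$, and $(0,b)\notin M$ for $q<b\le U-q$.
\end{itemize}
Property (i) is immediate from (\ref{eq:base}). For (ii), note that (\ref{eq:base}) gives
$\rho(n;a,0)\le p$. Then (\ref{eq:rec}) gives $\rho(a;a,0)\le p+(2a-1-U)^+$, which is less than
$a$ in the stated range. The other axis is treated in the same way.

Let $(f^\circ,g^\circ)\in\R_T$. Let $f_j,g_j$ equal $f^\circ_j,g^\circ_j$ for $j<U$, be
indeterminates for $U\le j<3U$, and be zero for $j\ge3U$. We claim that $\Delta_{a,b}(f,g)$ is a
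non-zero polynomial exactly when $(a,b)\in M$.

First we show that $H(n;a,b)$ has rank $\rho(n;a,b)$ whenever the latter is defined. In the case
(\ref{eq:base}) this is Lemma \ref{lem:rank}. In the case (\ref{eq:rec}) the indeterminate
$f_{n+a-2}$ occupies a single entry. Deleting its row gives $H(n-1;a,b)$, and deleting its column
gives $H(n;a-1,b)$. Let $\rho_0$ be the rank when both are deleted. The indeterminate makes the
full rank at least $\rho_0+1$. The full rank is $\rho_0+2$ exactly when both singly deleted
matrices have rank $\rho_0+1$. This is the rule (\ref{eq:rec}), and the rule for $b$ follows in
the same way. So the claim holds for $a,b\le U$.

Next let $a>U$ and $a+b\le3U$. Set $f_{a-1}=g_{a+b-1}=s$, and set the other indeterminates to zero.
Then $H(a+b;a,b)$ is a constant matrix plus $s$ times a permutation matrix, so its determinant is
not identically zero. The case $b>U$ is symmetric. Finally, if $a+b>3U$, the last row is zero.
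This proves the claim.

Consequently, the condition $\N(f,g)=M$ defines an open subset of $\R_T\times\C^{4U}$ which meets
every fibre and maps to $\P_M$. We construct the inverse map. Let $(f,g)\in\P_M$. By
(\ref{eq:last}), $f_j=g_j=0$ for $j\ge3U$. By (i) and (\ref{eq:kron}), $f$ has a convergent
$f^\circ$ of order $p$, and it depends regularly on $f$. By (ii), the next denominator, if there
is one, has degree greater than $U-p$. So (\ref{eq:approx}) gives $f_j=f_j^\circ$ for $j<U$. No
other rational function of order $p$ has this property, since $U\ge2p$. In the same way we obtain
$g^\circ$ of order $q$.

The set $\N(f^\circ,g^\circ)$ lies in $[0,e]^2$, where the determinants involve only coefficients
of index less than $U$. Hence it equals $M\cap[0,e]^2=T$, and $(f^\circ,g^\circ)\in\R_T$.
\qed

\noindent {\it Proof of Theorem \ref{thm:univ}.\/}
By Lemmas \ref{lem:Y}--\ref{lem:P} and Lemma \ref{lem:hankel}, each arrow in
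\[
\O_M\cong\C^*\times\P_M\longrightarrow\P_M\longrightarrow\R_T\longrightarrow Z
\longrightarrow Y\longrightarrow X
\]
is a free extension. The numbers $k$ and $r$ are bounded by a polynomial in the size of the
equations. Also $p\le kN$ and $U=6k(p+1)$, and the table $\rho$ has $O(U^3)$ entries. So $M$ is
obtained in polynomial time.
\qed

\begin{cor}
Fix a simply-laced type with $\ell\ge2$.

{\rm(1)} Every singularity of a variety defined over $\Q$ occurs, up to a smooth factor, on some
$\O_M$. The varieties $\O_M$ can have any positive number of connected components, components of
different dimensions, and components that are not unirational.

{\rm(2)} Solvability over $\C$ of polynomial systems with integer coefficients reduces in
polynomial time to the question whether a given polytope is $\Pi(\tau)$ for some
$\tau$-function. In particular, that question is NP-hard.
\end{cor}
\proof
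A free extension of $X$ is locally $X\times\C^n$ and has irreducible non-empty fibres. For the
last three claims of (1), take for $X$ a finite set, a point together with a disjoint line, and a
smooth affine cubic curve of genus one. For (2), observe that $\O_M$ is empty exactly when $X$ is,
and that Boolean satisfiability can be written as a polynomial system.
\qed

\section{Concluding remarks}

Among the simply-laced hierarchies, NLS-Toda stands alone. There the constant terms $\tau_m(0)$
can be prescribed freely, and they determine $\tau$ up to finitely many choices. From rank two on,
merely saying which constant terms vanish can impose any system of polynomial equations. The sets
$M$ used here lie in the plane of two roots, and Lemmas \ref{lem:Y}--\ref{lem:R} give the same
universality for the normal indices of Hermite-Pad\'e approximation to two series.

We have not determined the irreducible components or the singular points of the varieties in
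Theorem \ref{thm:one}. Nor have we treated the twisted and non-simply-laced algebras.
It would be interesting to know on which side of the dichotomy $A_2^{(2)}$ and $C_2^{(1)}$ fall.

\end{document}
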